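\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,margin=1.05in]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\newtheorem{conjectureintr}[theoremintr]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\K}{\mathrm{K}_0}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title[The kernel in Karpenko's conjecture for spinor groups]{The size of the kernel in Karpenko's conjecture for~spinor~groups}
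\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the maximal orthogonal Grassmannian twisted by a generic $\Spin_{2n+1}$-torsor. Karpenko's conjecture predicts that the Chow ring of $X$ injects into the graded Grothendieck ring, and the known counter-examples are cycles of dimension $3$ or $4$. We show that, over any field and for all $n\ge 8$, the kernel is non-zero and its minimal number of generators is $2^{n+O(\log n)}$. It is non-zero in each codimension from $2n$ to $\dim X-O(n\log^2n)$. In characteristic zero we also compute $\CH^d(X)$ for $d\le n^2/18-2n\log_2 n$, and deduce that the exponent of the torsion in the Chow ring has order of magnitude $n^2$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth variety $X$, filtering $\K(X)$ by codimension of support gives a graded ring and a surjective homomorphism
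$$\varphi_X\colon \CH^*(X)\twoheadrightarrow \gr^*\K(X).$$
Its kernel is a torsion group. When $X$ is projective homogeneous, $\K(X)$ is known by Panin's theorem \cite{Panin}, so this kernel is a basic obstacle to computing the Chow ring. Karpenko proposed that the obstacle disappears for generic twisted forms.

\begin{conjectureintr}[{\cite[Conjecture 1.1]{KarGFE}}]\label{conj}
If $G$ is a split semisimple group, $B$ is a Borel subgroup and $E$ is a generic $G$-torsor, then $\Ker\varphi_{E/B}=0$.
\end{conjectureintr}

Here $B$ may be replaced by any special parabolic subgroup \cite[Lemma 4.2]{KarAC}. For $G=\Spin_{2n+1}$ one can therefore work with the generic maximal orthogonal Grassmannian $X_n=E/P_n$, of dimension $n(n+1)/2$. The case of $\Spin_{2n+2}$ is equivalent to this one \cite[Proposition 2.16]{BK}.

The conjecture is true for $\Spin_{2n+1}$ if $n\le5$ \cite{Kar11}. Yagita \cite{Yagita} found the first counter-examples, with $n=8,9$. Karpenko \cite{KarY} and Baek--Karpenko \cite{BK} treated $n=8,9,10$ in all characteristics, and Baek--Devyatov \cite{BD} treated all $2$-powers $n\ge8$. Petrov--Wohlschlager--Zolotarev \cite{PWZ} then used truncated Brown--Peterson cohomology and computer calculations to disprove the conjecture in characteristic zero for $n=7,8,9,10,13,14,15,16$. These examples come from cycles of dimension $3$, or of dimension $4$ when $n=7$, and they leave open how far $\varphi_{X_n}$ is from being injective. We determine the number of generators of the kernel up to a polynomial factor, and show that the kernel occupies almost all codimensions.

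Write $\kk_n=\bigoplus_d\kk_n^d$ for the finite $2$-group $\Ker\varphi_{X_n}$, graded by codimension. Let $c_i$ be the Chern classes of the dual tautological bundle on $X_n$, let $s_l$ be the $l$-th power sum of its Chern roots, and let $u$ be the divisor class with $2u=c_1$.

\begin{theoremintr}\label{thmA}
There is an absolute constant $C$ such that the following holds over every field and for every $n\ge8$.
\begin{enumerate}
\item Put $t=\lfloor\log_2(n+1)\rfloor$. Then $(c_2-2u^2)\,s_3s_7\cdots s_{2^t-1}$ is a non-zero element of $\kk_n$. Hence Conjecture \ref{conj} fails for $\Spin_{2n+1}$ and $\Spin_{2n+2}$.
\item The minimal number of generators of the group $\kk_n$ lies between $n^{-C}2^n$ and $n^22^n$.
\item We have $\kk_n^d\ne0$ whenever $2n\le d\le \dim X_n-Cn(\log n)^2$. For all $n$ outside a set of density zero, $\kk_n^d\neq0$ whenever $2n\le d\le\dim X_n-3$.
\end{enumerate}
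\end{theoremintr}

The upper bound in (2) holds for the whole group $\CH^*(X_n)$. Thus, up to a polynomial factor, the kernel needs as many generators as the Chow group itself.

Since K-theory misses so much, one would like another description of the Chow groups. We give one for a positive proportion of all codimensions. Consider the Pontryagin polynomials $p_i=c_i^2-2c_{i-1}c_{i+1}+\dots+(-1)^i2c_{2i}$, where $c_0=1$ and $c_j=0$ for $j>n$. The graded ring
$$R_n=\Z[u,c_1,\dots,c_n]/(2u-c_1,\,p_1,\dots,p_n)$$
maps onto $\CH^*(X_n)$ by \cite[Proposition 2.1]{Kar11}.

\begin{theoremintr}\label{thmB}
Assume that the base field has characteristic zero.
\begin{enumerate}
\item Let $m\ge2$ and $q=2^m-1\le n$. The map $R_n^d\to\CH^d(X_n)$ is bijective for all $d\geq1$ with
$$d+q\lfloor\log_2d\rfloor<q+2^{m-2}(n-q).$$
In particular, it is bijective for $d\le n^2/18-2n\log_2n$.
\item For large $n$, the exponent of the torsion subgroup of $\CH^*(X_n)$ lies between $n^2/37$ and $n(n+1)$.
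\end{enumerate}
\end{theoremintr}

So in the first ninth of the codimensions, asymptotically, $\kk_n$ is as large as it could be: no relation of $\gr^*\K(X_n)$ holds in the Chow ring unless it already holds in $R_n$. For comparison with (2), the usual transfer argument bounds the exponent by the torsion index, which is $2^{n-2\log_2n+O(1)}$ by Totaro \cite{Totaro}. Bounds depending on the codimension were given in \cite{BZZ}.

Our results stop short of a computation of the entire Chow ring, and Theorem \ref{thmA} does not cover $n=6,7$. The case $n=7$ in characteristic zero is due to \cite{PWZ}.

\subsection{Overview of the method}
The character of the spin representation gives a relation in $\K(X_n)$. We extract an explicit leading term from it using the denominators of Bernoulli numbers (Proposition \ref{prop:relation}). Multiples of this term are detected in the Chow ring by a Steenrod operation of degree $3$. Detection by Steenrod operations is taken from \cite{KarY,BK,BD}; our operation is the Milnor operation corresponding to the element $v_2$ used in \cite{PWZ}. The problem then becomes one about a principal ideal in the ring of rational cycles modulo $2$. We find the degrees in which this ideal is non-zero by a matching argument, close to Totaro's analysis of the same ring \cite{Totaro}, and we bound its dimension using differential operators.

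For Theorem \ref{thmB} we follow \cite{Yagita,PWZ} in lifting a relation to a finer oriented theory and passing to the split variety. We use a connective Morava K-theory whose height $m$ grows with $n$. Translation by a $2$-torsion point of its formal group almost preserves relations. Such a point is a sum of two others in many ways, and taking a majority vote among the resulting approximations multiplies their precision by about $2^{m-2}$ (Proposition \ref{prop:majority}). This produces the quadratic range. No computer calculations are used.

\section{Preliminaries}
This section sets up the rings in which all calculations take place. We fix $n\ge3$ and put $X=X_n$ and $N=N(n)=n(n+1)/2$. For a finite set of integers $I$, we write $|I|$ for the sum of its elements, $\#I$ for its cardinality, and $c_I=\prod_{i\in I}c_i$; other indexed families are treated likewise. We write $\alpha(a)$ for the sum of the binary digits of $a$, and $e_i$ for the elementary symmetric polynomials. The ring of $2$-adic integers is denoted by $\Z_2$.

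\subsection{Rational cycles}\label{ss:rational}
Let $\mathcal T$ be the dual tautological bundle on $X$, and let $\mathcal L$ be the line bundle with $\mathcal L^{2}\cong\det\mathcal T$, so that $u=c_1(\mathcal L)$. We write $c_i=e_i(\xi_1,\dots,\xi_n)$ with formal variables $\xi_j$; then $p_i=e_i(\xi_1^2,\dots,\xi_n^2)$. Let $\overline X$ be $X$ over an algebraic closure. We use the following known facts, valid over any field (see also \cite[\S\S1--2]{BD}).
\begin{itemize}
\item The ring $\CH^*(X)$ is a quotient of $R_n$ \cite[Proposition 2.1]{Kar11}.
\item The group $\CH^*(\overline X)$ is torsion-free, and $\CH^*(\overline X)\otimes\Q=\Q[c_1,\dots,c_n]/(p_1,\dots,p_n)$ \cite[\S86]{EKM}.
\item The ring $\K(X)$ embeds into the torsion-free ring $\K(\overline X)$ \cite{Panin}.
\end{itemize}
The ring $\Z[c_1,\dots,c_n]/(p_1,\dots,p_n)$ is the Chow ring of the Lagrangian Grassmannian, so it is additively free of rank $2^n$. Hence the kernel of $R_n\to\CH^*(\overline X)$ is the torsion subgroup of $R_n$. This subgroup is $2$-primary and maps onto the torsion of $\CH^*(X)$. We therefore lose nothing by tensoring with $\Z_2$.

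\begin{notation}
Put
$$\Gamma=\Z_2[c_1,\dots,c_n]/(p_1,\dots,p_n),\qquad H=\Gamma\otimes\Q,\qquad z=c_1/2\in H,\qquad M=\Gamma[z]\subset H,$$
$$\Lambda=\Gamma/2\Gamma=\FF_2[c_1,\dots,c_n]/(c_1^2,\dots,c_n^2),\qquad \Mb=M/2M.$$
The $c_I$ with $I\subset\{1,\dots,n\}$ form a basis of each of $\Gamma$, $H$ and $\Lambda$. We have $R_n\otimes\Z_2=\Gamma[u]/(2u-c_1)$, where $u$ is a variable of degree $1$. Restriction to $\overline X$ maps $\CH^*(X)\otimes\Z_2$ onto $M$ and sends $u$ to $z$. The ring $\Mb$ is a $\Lambda$-algebra of dimension $2^n$ over $\FF_2$.
\end{notation}

Any symmetric power series in the $\xi_i$ over $\Q_2$ has a value in $H$. If the series is even in each variable, this value is its constant term.

\subsection{Divided powers}
Let $\AH(x)=\exp(\sum_{j\ge0}x^{2^j}/2^j)\in\Z_2[[x]]$ be the Artin--Hasse exponential, and put $\gamma_a=c_1^a/a!$. The even power sums vanish in $H$, so
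$$\gamma(\lambda):=\sum_a\gamma_a\lambda^a=\exp(\lambda c_1)=\prod_i\AH(\lambda\xi_i)\in\Gamma[\lambda].$$
Since $a!$ has $2$-adic valuation $a-\alpha(a)$, we obtain
\begin{equation}\label{eq:za}
z^a\in 2^{-\alpha(a)}\Z_2^\times\cdot\gamma_a,\qquad \gamma_a\in\Gamma.
\end{equation}
Lemma \ref{lem:gauss}, applied to $\AH(\lambda x)$ and to $1+\epsilon x^l$ with $\epsilon^2=0$, gives the following identities over $\Lambda$:
\begin{equation}\label{eq:gamma}
\gamma(\lambda)=\prod_{\substack{0\le i<j\le n\\ i+j\in\{1,2,4,\dots\}}}(1+\lambda^{i+j}c_ic_j),
\qquad\qquad s_l=\sum_{\substack{0\le i<j\le n\\ i+j=l}}c_ic_j\quad(l\text{ odd}).
\end{equation}

\subsection{Lattices attached to a formal group law}\label{ss:lattices}
Let $F$ be a formal group law over $\Z_2$, with exponential $\exp_F$ and formal inverse $x\mapsto\bar x$. Put
$$x_i=\exp_F(\xi_i),\qquad c_i^F=e_i(x_1,\dots,x_n)\in H,\qquad z^F=\exp_F(z)\in H.$$
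As $c_I^F$ equals $c_I$ plus terms of higher degree, the $c_I^F$ form a basis of $H$. Let $\Gamma^F$ be their $\Z_2$-span.

\begin{lemma}
The value of any symmetric series in $\Z_2[[x_1,\dots,x_n]]$ lies in $\Gamma^F$. In particular, $\Gamma^F$ is a ring.
\end{lemma}
\begin{proof}
The series $e_i(x_1\bar x_1,\dots,x_n\bar x_n)$ is even in each $\xi_j$, so its value is zero, and its lowest form is $\pm e_i(x_1^2,\dots,x_n^2)$. Since the $c_I$ span $\Gamma$, we can raise the order of any symmetric series by subtracting multiples of these series and a $\Z_2$-combination of the $\prod_{i\in I}e_i(x)$. Series of order greater than $N$ have value zero.
\end{proof}

Now let $O$ be the ring of integers of a finite extension $K/\Q_2$, and let $0\neq\pi\in O$ satisfy $\exp_F(\pi x)/\pi\in O[[x]]$. Define subrings of $H\otimes_{\Q_2} K$ by
$$\Gamma_\pi=\bigoplus_IO\,\pi^{-|I|}c_I,\qquad M_\pi=\Gamma_\pi[z/\pi].$$
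The first consists of the values of symmetric series over $O$ in the $\xi_i/\pi$, or equivalently in the $x_i/\pi$. By triangularity, the elements $\pi^{-|I|}c_I^F$ are also a basis of $\Gamma_\pi$. Moreover, $z^F\in\pi M_\pi$.

\begin{lemma}\label{lem:coeff}
The coefficient of $c_I^F$ in any element of $M_\pi$ lies in $2^{-\lfloor\log_2(|I|+1)\rfloor}\pi^{-|I|}O$.
\end{lemma}
\begin{proof}
By \eqref{eq:za} we have $(z/\pi)^a\Gamma_\pi\subset2^{-\alpha(a)}\Gamma_\pi$. This module contributes to the coefficient only if $a\le|I|$, and then $\alpha(a)\le\log_2(|I|+1)$.
\end{proof}

\section{A relation in the graded Grothendieck ring}
Here we construct the element of the kernel on which Theorem \ref{thmA} rests. For $t\ge2$ put
$$\theta_t=(c_2-2u^2)\,s_3s_7\cdots s_{2^t-1}\in\CH^{2^{t+1}-t-1}(X).$$

\begin{proposition}\label{prop:relation}
If $n\le2^{t+1}-2$, then $\varphi_X(\theta_t)=0$.
\end{proposition}
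\begin{proof}
We apply \S\ref{ss:lattices} with $\exp_F(x)=e^x-1$, $O=\Z_2$ and $\pi=2$. Put $D=2^{t+1}-t-2$ and $\eta=z-\log(1+u)\in H[[u]]$. We first find the denominators of
$$\frac1{1+e^\eta}=\sum_{k\ge1}(1-2^k)\frac{B_k}{k}\cdot\frac{\eta^{k-1}}{(k-1)!}$$
in the basis $c_I^Fu^j$, up to degree $D$. Here the $B_k$ are the Bernoulli numbers.

Let $L=\Gamma_2[[u/2]]$. We have $z^a/a!=2^{-a}\gamma_a\in L$ and $\log(1+u)^i/i!\in2L$ for $i\ge1$. Hence $\eta^a/a!\in2^{-a}\gamma_a+2L$. Only the terms with $k\le D+1<2^{t+1}$ matter. For these, the von Staudt--Clausen theorem shows that $B_k/k$ has valuation at least $-t$, except for $k=2^t$, where the valuation is $-t-1$. Thus, up to terms of degree greater than $D$,
\begin{equation}\label{eq:bern}
\frac{2^{t+1}}{1+e^\eta}\equiv 2^{-(2^t-1)}\gamma_{2^t-1}\pmod{2L}.
\end{equation}

The elements $2^{-i}c_i^F$ generate $\Gamma_2/2\Gamma_2$ and have square zero there. We identify this ring with $\Lambda$ by $2^{-i}c_i^F\mapsto c_i$. As $\frac12\log(1+2x)\equiv x+x^2\pmod 2$, the polynomial $\gamma(\lambda/2)$ becomes $\prod_i\psi(\xi_i)$, where $\psi(x)=\AH(\lambda(x+x^2))$. Modulo $2$,
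$$\frac{x\psi'}{\psi}=\sum_{j\geq0}\lambda^{2^j}x^{2^j}(1+x)^{2^j-1}=\sum_{l\ge1}\lambda^{\langle l\rangle}x^l,$$
where $\langle l\rangle$ is the largest power of $2$ not exceeding $l$. By Lemma \ref{lem:gauss}, the right-hand side of \eqref{eq:bern} becomes the coefficient of $\lambda^{2^t-1}$ in $\prod_{i<j}(1+\lambda^{\langle i+j\rangle}c_ic_j)$. Each contribution to this coefficient uses at least $t$ factors, and $l\le2\langle l\rangle-1$. So its degree is at most $2(2^t-1)-t=D$, with equality exactly when the sums $i+j$ used are $1,3,7,\dots,2^t-1$. By \eqref{eq:gamma}, the component of degree $D$ is $c_1s_3s_7\cdots s_{2^t-1}$.

Put $\Theta=2^{D+t}/(1+e^\eta)$. By \eqref{eq:bern}, its coefficients in degree $d\le D$ lie in $2^{D-1-d}\Z_2$. We conclude that
$$\Theta=g+w/2+(\text{terms of degree}>D),$$
where $g\in\Gamma^F[u]$, and $w\in\Gamma[u]$ is homogeneous of degree $D$ with $w\equiv c_1s_3\cdots s_{2^t-1}\pmod2$.

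Let $f=(1+u)^2-e^{2z}=(1+u)^2-\prod_i(1+x_i)\in\Gamma^F[u]$. Its lowest form is $2u-c_1$, and
$$f\Theta=2^{D+t}(1+u)(1+u-e^z).$$
In $H$ we have $\prod_i(e^{\xi_i/2}+e^{-\xi_i/2})=2^n$, so $2^ne^z=\prod_i(2+x_i)\in\Gamma^F$. Since $D+t\ge n$, the polynomial $h=f\Theta-fg$ belongs to $\Gamma^F[u]$. It vanishes at $u=z^F$, it has no terms of degree at most $D$, and its component of degree $D+1$ is $(2u-c_1)w/2$.

Expand $h$ in the basis $c_I^Fu^j$. Substitute $[\mathcal L]-1$ for $u$, and the $i$-th Grothendieck $\gamma$-operation on $[\mathcal T]-n$ for $c_i^F$. These classes have Chern characters $z^F$ and $c_i^F$, so the result is zero in $\K(X)\otimes\Z_2$. They also represent $\varphi_X(u)$ and $\varphi_X(c_i)$. Hence $\varphi_X$ kills the class of $(2u-c_1)w/2\in\Gamma[u]$. Modulo $2u-c_1$ this class depends only on $w$ modulo $2$. Since $c_1^2=2c_2$, it equals $(uc_1-c_2)s_3\cdots s_{2^t-1}=-\theta_t$.
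\end{proof}

\section{Detecting multiples of the relation}
Throughout this section $n\ge8$. We put
$$t=\lfloor\log_2(n+1)\rfloor,\qquad r=\lfloor\log_2n\rfloor+1,\qquad Y=\{5\}\cup\{2^j-1\mid 2\le j\le t\},\qquad y=\prod_{l\in Y}s_l\in\Lambda.$$
Thus $3\le t\le r$, $n<2^r\le 2n$, $Y\subset\{1,\dots,n\}$ and $\#Y=t$. Also $\deg y=2^{t+1}-t+2<2^{t+1}$. We reduce Theorem \ref{thmA} to the study of the ideal $y\Mb$, and then carry out that study.

\begin{proposition}\label{prop:detect}
There is an additive map $\kk_n\to\Mb$, raising degrees by $3$, which sends $\theta_t$ to $y$ and whose image contains $y\Mb$.
\end{proposition}
\begin{proof}
Let $S^i$ be the Steenrod operations on $\CH^*(X)/2$; see \cite[\S61]{EKM}, and \cite{Primozic} in characteristic $2$. By the Cartan formula, $Q=S^1S^2+S^2S^1$ is a derivation, and it raises divisor classes to the fourth power. The splitting principle gives $Q(c_2)=c_1s_4+s_5=s_5$. We compose $Q$ with the restriction $\CH^*(X)/2\twoheadrightarrow\Mb$. This restriction kills $c_2$, because $c_2=2z^2$ in $M$. So the composite sends $\theta_tb$ to $y$ times the restriction of $b$, for every $b\in\CH^*(X)$. Finally, $\theta_tb\in\kk_n$ by Proposition \ref{prop:relation}.
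\end{proof}

\begin{remark}\label{rem:restrict}
For $n'<n$, setting $c_i=0$ for $i>n'$ maps the ring $\Mb$ for $n$ onto the ring $\Mb$ for $n'$. If $n'\ge2^t-1$, the value of $t$ is unchanged and $y$ maps to $y$.
\end{remark}

\subsection{The degrees of the ideal}
\begin{lemma}\label{lem:criterion}
Let $w\in\Lambda$ be homogeneous of degree less than $2^\sigma$. If $w\gamma_{2^\sigma-1}\ne0$ in $\Lambda$, then $wz^{2^\sigma-1}\ne0$ in $\Mb$.
\end{lemma}
\begin{proof}
The degree $d$ of $wz^{2^\sigma-1}$ is at most $2^{\sigma+1}-2$, so $\alpha(a)\le\sigma$ for $a\le d$. By \eqref{eq:za}, multiplication by $2^\sigma$ maps $M^d$ to $\Gamma$. The induced map $\Mb{}^d\to\Lambda$ sends $wz^{2^\sigma-1}$ to $w\gamma_{2^\sigma-1}$.
\end{proof}

Consider the graph on $\{1,\dots,n\}$ in which distinct $i,j$ are joined if $i+j$ is a power of $2$. We call $i+j$ the \emph{weight} of the edge. A vertex is \emph{bad} if it is a power of $2$, lies in $Y$, or is adjacent to an element of $Y$.

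\begin{lemma}\label{lem:matching}
We have $y\gamma_{2^\sigma-1}\ne0$ in $\Lambda$ if $\sigma=t+1$, and also if $2^r\le2^\sigma\le N-2nr(r+2)$.
\end{lemma}
\begin{proof}
We first find a set $\mathcal E$ of disjoint edges, without bad vertices, of total weight $2^\sigma-2^r$.

Let $\sigma=t+1$. If $n\ge2^t$, then $\sigma=r$ and we take $\mathcal E=\varnothing$. Otherwise $n=2^t-1$ and $r=t\ge4$, and we take the single edge $\{6,2^t-6\}$.

In the second case, pair $i$ with $2^r-i$ for $2^{r-1}<i\le n$, and repeat the procedure with $2^r-n-1$ in place of $n$. This gives disjoint edges covering every vertex that is not a power of $2$. Each vertex has at most $r$ neighbours, so there are at most $r(r+2)$ bad vertices. After discarding the edges that meet them, the total weight is at least $N-2^rr(r+2)\ge2^\sigma$. All weights are powers of $2$ not exceeding $2^r$. If we add them in decreasing order, the partial sums therefore pass through every multiple of $2^r$ up to the total. This gives $\mathcal E$.

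Since $\gamma_{2^\sigma-1}=c_1\gamma_{2^\sigma-2}$ in $\Lambda$, it suffices to show that $y\gamma_{2^\sigma-2}\ne0$ modulo $c_1$. Set $c_j=0$ for all $j\notin Y$ adjacent to $Y$. These $j$ are odd, and $1$ is among them. The only factor of $\gamma(\lambda)$ in \eqref{eq:gamma} that still involves an index from $Y$ is $1+\lambda^8c_3c_5$. But now $s_3=c_3$, so $yc_3=0$. Hence $y\gamma(\lambda)=y\gamma^\circ(\lambda)$, where $\gamma^\circ$ is the product of the remaining factors.

The element $y$ is the sum of $c_Y$ and of monomials not divisible by $c_Y$. So multiplication by $y$ is injective on polynomials in the variables with indices outside $Y$, and it remains to see that $\lambda^{2^\sigma-2}$ has a non-zero coefficient in $\gamma^\circ$. The monomial
$$c_2c_4\cdots c_{2^{r-1}}\prod_{\{i,j\}\in\mathcal E}c_ic_j$$
occurs in this coefficient. It does not cancel, because no monomial arises twice in the expansion of \eqref{eq:gamma}. Indeed, if $j$ is its largest index, there is exactly one $i$ with $0\le i<j$ and $i+j$ a power of $2$, and we conclude by induction.
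\end{proof}

Let $2^\sigma$ be the largest power of $2$ not exceeding $N+1$. We call $n$ \emph{regular} if $2^\sigma\le N-2nr(r+2)$. Each $\sigma$ accounts for $O(\sigma^2)$ irregular values of $n$, so the irregular values have density zero.

\begin{proposition}\label{prop:degrees}
The element $y$ is non-zero in $\Mb$. The ideal $y\Mb$ is non-zero in each degree from $\deg y$ to $N-O(n\log^2n)$, and in each degree from $\deg y$ to $N$ if $n$ is regular.
\end{proposition}
\begin{proof}
The first claim follows from the two lemmas, applied with the exponent $t+1$.

From now on $2^\sigma$ is the largest power of $2$ not exceeding $N+1$; note that $\sigma\ge r$. Let $n$ be regular. By Lemma \ref{lem:matching} there is a set $I$ such that $yc_I\gamma_{2^\sigma-1}$ is non-zero of degree $N$. We have $\deg(yc_I)=N+1-2^\sigma<2^\sigma$, so $yc_Iz^{2^\sigma-1}\ne0$ in $\Mb$ by Lemma \ref{lem:criterion}. Its divisors $yc_{I'}z^a$, with $I'\subset I$ and $a<2^\sigma$, are non-zero too. Since $2^\sigma>n$, they occur in all degrees from $\deg y$ to $N$.

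Let $n$ be large and irregular, and let $n'<n$ be maximal with $N(n')+1<2^\sigma$. Then $N(n')=2^\sigma-O(n)$. So $n'$ is regular and $N-N(n')=O(n\log^2n)$. The number $2^t-1$ is regular for large $t$, so $n\ge2^t$. Hence $2^\sigma\ge2^{2t-1}>N(2^t-1)+1$, which gives $n'\ge2^t-1$. Now apply Remark \ref{rem:restrict}.
\end{proof}

\subsection{The dimension of the ideal}
The idea is to remove the factor $y$ by differentiation. Derivations of $\Lambda$ need not act on $\Mb$, so we need lifts whose denominators on $M$ are under control.

\begin{lemma}\label{lem:lift}
Every derivation of $\Lambda$ lifts to a $\Z_2$-linear map $\partial\colon\Gamma\to\Gamma$ such that the operator $\gamma(\lambda)^{-1}\circ\partial\circ\gamma(\lambda)$ is a polynomial in $\lambda$ of degree at most $2n$.
\end{lemma}
\begin{proof}
The ring $\widetilde\Gamma=\Gamma[\zeta]/(\zeta\prod_i(\zeta-\xi_i))$ is free over $\Gamma$ with basis $1,\zeta,\dots,\zeta^n$. In it, $\zeta^{2n+1}=\zeta\prod_i(\zeta^2-\xi_i^2)=0$. Put $c(T)=\sum c_iT^i$; the relations of $\Gamma$ say that $c(T)c(-T)=1$. The series $c(T)(1-\zeta T)/(1+\zeta T)$ satisfies the same identity. Its $k$-th coefficient
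$$\rho(c_k)=c_k+2\sum_{i=1}^k(-\zeta)^ic_{k-i}$$
vanishes in $\widetilde\Gamma$ for $k>n$. So we obtain a ring homomorphism $\rho\colon\Gamma\to\widetilde\Gamma$ congruent to the inclusion modulo $2$.

For a $\Gamma$-linear map $\beta\colon\widetilde\Gamma\to\Gamma$ with $\beta(1)=0$, put $\partial=\frac12\beta\rho$. Modulo $2$ this is the derivation $c_k\mapsto\sum_{i=1}^k\beta(\zeta^i)c_{k-i}$. The system is triangular, so every derivation arises from some $\beta$. Finally, $\rho(c_1)=c_1-2\zeta$ gives $\gamma(\lambda)^{-1}\partial(\gamma(\lambda)g)=\frac12\beta(e^{-2\lambda\zeta}\rho(g))$, which has degree at most $2n$ in $\lambda$.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\dim_{\FF_2}y\Mb\ge2^{n-O(\log n)}$.
\end{proposition}
\begin{proof}
We may assume that $n$ is large. We may also assume that $n\ge2^{r-1}+66r$: otherwise $t=r-1$, and Remark \ref{rem:restrict} lets us replace $n$ by $2^t-1$.

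\emph{Step 1: coordinates.} For $1\le k\le n$ define $a_k\in\Lambda$ by $a_k=\gamma_k$ if $k$ is a power of $2$, by $a_k=s_k$ if $k\in Y$, and by $a_k=c_k$ otherwise. By \eqref{eq:gamma}, $a_k\equiv c_k$ modulo decomposable elements. Hence $\Lambda=\FF_2[a_1,\dots,a_n]/(a_1^2,\dots,a_n^2)$ and $y=a_Y$. Put $\partial_k=\partial/\partial a_k$ and
$$D_k=\gamma(\lambda)^{-1}\circ\partial_k\circ\gamma(\lambda)=\partial_k+\gamma(\lambda)^{-1}\partial_k(\gamma(\lambda)).$$
These operators commute. A factor of \eqref{eq:gamma} contributes $\lambda^{i+j}\partial_k(c_ic_j)$ to the last term if $i>0$, and $(\lambda^j+\lambda^{2j}c_j)\partial_k(c_j)$ if $i=0$. So $D_k$ has degree at most $2^r$ in $\lambda$. We also have $\gamma(\lambda)=\prod_j(1+\lambda^{2^j}\gamma_{2^j})$ over $\Lambda$. Therefore, with $v_k=\partial_k(\gamma_{2^r})$,
\begin{equation}\label{eq:Dk}
\begin{aligned}
D_k&=\partial_k+\lambda^{2^r}v_k&&\text{if $k$ is not a power of $2$,}\\
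D_k&\equiv\partial_k+\lambda^k+\lambda^{2k}a_k\pmod{\lambda^{2^r}}&&\text{if $k$ is a power of $2$.}
\end{aligned}
\end{equation}

Choose a set $A$ of $64r$ integers $k$ with $2^{r-1}<k\le n$ and $k,\,2^r-k\notin Y$. For $k\in A$, let $w_k$ be obtained from $v_k$ by setting $a_l=0$ for all $l\in Y$. By \eqref{eq:gamma}, $\gamma_{2^r}$ has no linear part, and its quadratic part is $\sum_{i<j,\ i+j=2^r}a_ia_j$. So $w_k\equiv a_{2^r-k}$ modulo decomposables, and the $w_k$ are part of a system of $n$ generators of $\Lambda$.

\emph{Step 2: a product generating a large ideal.} Choose $\ell$ with $8r\le2^\ell<16r$. Consider the quotient of $\Mb$ by all $w_J$ with $J\subset A$ and $\#J=2^\ell-1$. As $\Mb$ is spanned over $\Lambda$ by $1,z,\dots,z^N$, Hoeffding's inequality bounds the dimension of this quotient by
$$(N+1)\,2^{n-64r}\sum_{i<16r}\binom{64r}{i}\le4^r\,2^ne^{-8r}\le2^{n-1}.$$
But $\dim\Mb=2^n$, and there are at most $2^{64r}$ sets $J$. We can thus fix one with
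\begin{equation}\label{eq:wJ}
\dim w_J\Mb\ge2^{n-1-64r}.
\end{equation}

\emph{Step 3: an operator on $\Mb$.} Put $\sigma=r+\ell$ and $I=J\cup Y\cup\{1,2,4,\dots,2^{r-1}\}$. Then $2^r(\#I+1)\le2^r(2^\ell+2r)\le\frac54 2^\sigma$. Lift each $\partial_k$, $k\in I$, by Lemma \ref{lem:lift}, and let $\mathcal D$ be the product of the lifts in any order. Write
$$\gamma(\lambda)^{-1}\circ\mathcal D\circ\gamma(\lambda)=\sum_j\lambda^j\mathcal D_j,\qquad\mathcal D_j\in\mathrm{End}_{\Z_2}(\Gamma).$$
Extend $\mathcal D$ linearly to $H$. Comparing coefficients of $\lambda^a$ in $\mathcal D(\gamma(\lambda)g)$ gives
\begin{equation}\label{eq:leibniz}
\mathcal D(z^ag)=\sum_j\binom aj\frac{j!}{2^j}\,z^{a-j}\,\mathcal D_j(g)\qquad(g\in\Gamma),
\end{equation}
where $j!/2^j$ has valuation $-\alpha(j)$.

Each conjugated lift has degree less than $2^{r+1}$ in $\lambda$, and its coefficients in degrees above $2^r$ are even. Hence $\mathcal D_j=0$ for $j\ge\frac522^\sigma$, and $\mathcal D_j$ is divisible by $4$ for $j\ge\frac542^\sigma$. For $j<\frac522^\sigma$ we have $\alpha(j)\le\sigma+1$. For $j<\frac542^\sigma$ we have $\alpha(j)<\sigma$ unless $j=2^\sigma-1$. So \eqref{eq:leibniz} shows that $2^\sigma\mathcal D$ preserves $M$ and induces on $\Mb$ the linear map
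$$\Pi(z^ag)=\binom a{2^\sigma-1}z^{a-2^\sigma+1}\,\mathcal D_{2^\sigma-1}(g).$$

\emph{Step 4: replacing $y$ by $w_J$.} Let $g\in\Lambda$ be a polynomial in the $a_k$ with $k\notin I$. We claim that $\mathcal D_{2^\sigma-1}(yg)=w_Jg$. The $D_k$ with $k\in I$ commute with multiplication by $g$, so we may take $g=1$. For $k,k'\in J$ we have $\partial_ky=0$, and $\partial_kv_{k'}=0$ because its degree $2^r-k-k'$ is negative. By \eqref{eq:Dk},
$$\Big(\prod_{k\in J}D_k\Big)(y)=\lambda^{2^\sigma-2^r}v_Jy.$$
The remaining operators are thus needed only modulo $\lambda^{2^r}$. Those with index in $Y$ send $v_Jy$ to $w_J$. In the product $D_1D_2D_4\cdots D_{2^{r-1}}$, the coefficient of $\lambda^{2^r-1}$ is the identity, since $\sum_{j<r}\epsilon_j2^j=2^r-1$ with $\epsilon_j\in\{0,1,2\}$ forces all $\epsilon_j=1$. This proves the claim.

Let $M'\subset\Mb$ be the subalgebra generated by $z^{2^\sigma}$ and the $a_k$ with $k\notin I$. The coefficient $\binom a{2^\sigma-1}$ is odd for $a\equiv-1\pmod{2^\sigma}$. So $\Pi(yz^{2^\sigma-1}b)=w_Jb$ for all $b\in M'$. The $M'$-module $\Mb$ is generated by $2^{\sigma+\#I}$ elements, whence
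$$\dim y\Mb\ge\dim w_JM'\ge2^{-\sigma-\#I}\dim w_J\Mb.$$
Since $\sigma+\#I=O(r)$, the result follows from \eqref{eq:wJ}.
\end{proof}

\section{Relations for a formal group of large height}
The aim of this section is the divisibility statement behind Theorem \ref{thmB}. Fix $m\ge2$ with $q=2^m-1\le n$, and let $F$ be the formal group law of Lemma \ref{lem:LT}, with $[2]_F(x)=2x+x^{q+1}$. Let $K$ be the splitting field of this polynomial over $\Q_2$, and $O$ its ring of integers. The roots form a group $V\cong(\Z/2)^m$ under $+_F$. Fix a non-zero root $\pi$. Then $\pi^q=-2$, every non-zero root is $\pi$ times a root of unity, and \S\ref{ss:lattices} applies.

\begin{notation}
Consider the regular local ring
$$S=O[[u,x_1,\dots,x_n]]/\big([2]_F(u)-(x_1+_F\dots+_Fx_n)\big)\cong O[[u,x_1,\dots,x_{n-1}]].$$
It is factorial, and the elements $x_i-x_j$ ($i<j$) and $x_i-\tau$ ($\tau\in V$) are pairwise non-associate primes. Let $S'$ be the subring invariant under permutations of the $x_i$. It equals $O[[u,e_2(x),\dots,e_n(x)]]$, since this subring is normal and $S$ is free of rank $n!$ over it.

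We embed $S$ in $K[[\xi_1,\dots,\xi_n]]$ by $x_i=\exp_F(\xi_i)$ and $u=\exp_F(\frac12\sum\xi_i)$. Taking values of symmetric series gives a homomorphism
$$\ch\colon S'\to M_\pi,\qquad u\mapsto z^F,\quad e_i(x)\mapsto c_i^F.$$
Let $\rho_i$ be the automorphism of $S$ induced by $\xi_i\mapsto-\xi_i$. It sends $x_i$ to $\bar x_i$ and $u$ to $u+_F\bar x_i$. For $\tau\in V$, let $T_\tau$ be the automorphism that sends $u$ to $u+_F\tau$ and fixes the $x_i$. The $T_\tau$ define an action of $V$ that commutes with the $\rho_i$ and with permutations. For $0\neq\tau\in V$ and $g\in S'$ put
$$\varepsilon_\tau=\prod_i(\tau-x_i),\qquad\Phi_\tau(g)=\sum_{i=1}^n\rho_i(g)\prod_{j\ne i}\frac{\tau-x_j}{x_i-x_j}.$$
Note that $\ch(\varepsilon_\tau)\in\pi^nM_\pi$. For $\Sigma\subset V\setminus\{0\}$ we write $\varepsilon_\Sigma=\prod_{\tau\in\Sigma}\varepsilon_\tau$.
\end{notation}

The Lagrange interpolation operator $\Phi_\tau$ is a divided difference operator of the usual Demazure type. It preserves relations, and it approximates $T_\tau$.

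\begin{lemma}\label{lem:Phi}
The operator $\Phi_\tau$ preserves $S'$, the kernel of $\ch$, and each ideal $\varepsilon_\Sigma S'$. If $\tau\notin\Sigma$, then
$$(\Phi_\tau-T_\tau)(\varepsilon_\Sigma S')\subset\varepsilon_\tau\varepsilon_\Sigma S'.$$
\end{lemma}
\begin{proof}
Let $\delta=\prod_{i<j}(x_i-x_j)$. The element $\delta\Phi_\tau(g)\in S$ is antisymmetric, so it vanishes in each $S/(x_i-x_j)$, which is a domain of characteristic zero. Hence $\Phi_\tau(g)\in S'$. The same formula defines an operator on symmetric series in $K[[\xi_1,\dots,\xi_n]]$. That operator commutes with multiplication by the $p_i$, so $\Phi_\tau$ preserves $\Ker\ch$.

For $\tau'\in V$ we have $\bar\tau'=\tau'$, so $\tau'-\bar x_i$ is divisible by $\tau'-x_i$. Thus $\varepsilon_\Sigma$ divides every $\rho_i(\varepsilon_\Sigma)$. As $\varepsilon_\Sigma$ is coprime to $\delta$, the operator $\Phi_\tau$ preserves $\varepsilon_\Sigma S'$.

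Modulo $x_i-\tau$, only the $i$-th summand of $\Phi_\tau(g)$ survives, and it is congruent to $\rho_i(g)$. Also $\rho_i(g)\equiv T_\tau(g)$ modulo $x_i-\tau$, as one checks on the generators. So $\varepsilon_\tau$ divides $(\Phi_\tau-T_\tau)(g)$ for all $g\in S'$. The last claim follows because $\varepsilon_\tau$ and $\varepsilon_\Sigma$ are coprime.
\end{proof}

\begin{proposition}\label{prop:majority}
If $g\in S'$ and $\ch(g)=0$, then for all $\tau\in V$ we have
$$\ch(T_\tau g)\in\pi^\nu M_\pi,\qquad\text{where }\nu=q+2^{m-2}(n-q).$$
\end{proposition}
\begin{proof}
We may assume that $\tau\ne0$. Put $T=T_\tau$ and $k=2^{m-2}$. The subgroup $\{0,\tau\}$ has $2k-1$ non-trivial cosets $\{\tau_j,\tau_j'\}$ in $V$, and $T=T_{\tau_j}T_{\tau_j'}$ for each $j$. Put $\Psi_j=\Phi_{\tau_j}\Phi_{\tau_j'}$ and
$$\Delta_j=\Psi_j-T=(\Phi_{\tau_j}-T_{\tau_j})\Phi_{\tau'_j}+T_{\tau_j}(\Phi_{\tau_j'}-T_{\tau_j'}).$$
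These operators commute with $T$. We do not need them to commute with each other; all products below are taken in increasing order of the indices. The cosets are disjoint, so Lemma \ref{lem:Phi} shows that $\Delta_J(S')\subset\sum_{\#\Sigma=\#J}\varepsilon_\Sigma S'$ for each $J\subset\{1,\dots,2k-1\}$. Hence
\begin{equation}\label{eq:Delta}
\ch(\Delta_J(S'))\subset\pi^{n\#J}M_\pi.
\end{equation}

Let $\mu$ be the multilinear polynomial that agrees with the majority function on $\{0,1\}^{2k-1}$. By M\"obius inversion, $\mu(\eta)=\sum_{\#J\ge k}\mu_J\eta_J$ with $\mu_J\in\Z$. The multilinear polynomial
$$P(Z_1,\dots,Z_{2k-1})=1-2\mu\Big(\frac{1-Z_1}2,\dots,\frac{1-Z_{2k-1}}2\Big)$$
is the majority function on $\{\pm1\}^{2k-1}$, so all its monomials have odd degree. Since $T^2=1$ and $T\Psi_j=1+T\Delta_j$, we obtain an identity of operators on $S'\otimes\Q$:
$$P(\Psi_1,\dots,\Psi_{2k-1})=T\cdot P(T\Psi_1,\dots,T\Psi_{2k-1})=T-2\sum_{\#J\ge k}\mu_J\,(-2)^{-\#J}\Delta_JT^{\#J+1}.$$
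Apply it to $g$ and take $\ch$. The left-hand side gives zero by Lemma \ref{lem:Phi}. By \eqref{eq:Delta}, $\ch(Tg)$ lies in
$$\sum_{l\ge k}2^{1-l}\pi^{nl}M_\pi=\sum_{l\geq k}\pi^{q+l(n-q)}M_\pi=\pi^\nu M_\pi.\qedhere$$
\end{proof}

\section{Proofs of the main theorems}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thmA}]
The element $\theta_t$ lies in $\kk_n$ by Proposition \ref{prop:relation}, and it is non-zero by Propositions \ref{prop:detect} and \ref{prop:degrees}. With \cite[Lemma 4.2]{KarAC} and \cite[Proposition 2.16]{BK}, this proves (1).

The lower bound in (2) follows from Propositions \ref{prop:detect} and \ref{prop:rank}. For the upper bound, $\CH^*(X)$ is generated by the elements $u^ac_I$ with $a\le N$. There are at most $n^22^n$ of them, and a subgroup needs no more generators.

Part (3) follows from Propositions \ref{prop:detect} and \ref{prop:degrees}, since $\deg y-3<2n$. In (2) and (3), any finite set of values of $n$ is handled by (1) and by enlarging $C$.
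\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Let $g_0\in\Z_2[u,c_1,\dots,c_n]$ be homogeneous of degree $d$, and suppose that it vanishes in $\CH^*(X)\otimes\Z_2$. We must show that its image in $\Gamma[u]$ is divisible by $2u-c_1$.

We keep the notation of the previous section. All terms of $F$ have degree congruent to $1$ modulo $q$. So $F$ is the specialization at $v=1$ of a graded formal group law over $\Z_2[v]$, where $\deg v=-q$. Let $A^*=\Omega^*\otimes_{\mathbb L}\Z_2[v]$ be the theory obtained from algebraic cobordism by this law. By \cite{LM}, $A^*(X)/v=\CH^*(X)\otimes\Z_2$ and $A^i(X)=0$ for $i>N$. Since $u$ and the $c_i$ generate the Chow ring, we can successively choose homogeneous polynomials $g_j$ of degree $d+jq$ such that the finite sum $\sum_jv^jg_j$ vanishes on the classes $c_1^A(\mathcal L)$ and $c_i^A(\mathcal T)$.

The universal property of $\Omega^*$ gives a multiplicative transformation $A^*\to\CH^*\otimes\Q_2$ which sends $v$ to $1$ and the first Chern class $c_1^A$ of a line bundle to $\exp_F(c_1)$; compare \cite[Theorem 4.1.28]{LM}. Applying it, we see that
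$$g(u)=\sum_jg_j(u,c_1^F,\dots,c_n^F)\in\Gamma^F[u]$$
satisfies $g(z^F)=0$. Put $z_\tau=z^F+_F\tau$ for $\tau\in V$. Proposition \ref{prop:majority} gives $g(z_\tau)\in\pi^\nu M_\pi$.

The element $[2]_F(z^F)$ is the value of $x_1+_F\dots+_Fx_n$, so the monic polynomial
$$f(u)=u^{q+1}+2u-[2]_F(z^F)$$
lies in $\Gamma^F[u]$. The $z_\tau$ are roots of $f$ whose differences are invertible in $H\otimes K$, so $f=\prod_{\tau\in V}(u-z_\tau)$. Let $h\in\Gamma^F[u]$ be the quotient in the division of $g$ by $f$ with remainder. Since $g(z_0)=0$, partial fractions give $g=f\Theta$, where
$$\Theta=h-\sum_{\tau\ne0}\ \sum_{j\ge0}\frac{g(z_\tau)}{f'(z_\tau)\,z_\tau^{\,j+1}}\,u^j\in (H\otimes K)[[u]].$$
The lowest form $2u-c_1$ of $f$ is not a zero divisor. So $\Theta$ has no terms of degree less than $d-1$, and its component $\Theta_0$ of degree $d-1$ satisfies $g_0=(2u-c_1)\Theta_0$. In particular $\Theta_0\in H[u]$. For $|I|+j=d-1$, the coefficient of $c_Iu^j$ in $\Theta_0$ equals the coefficient of $c_I^Fu^j$ in $\Theta$.

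For $\tau\ne0$, both $z_\tau/\pi$ and $f'(z_\tau)/2=1-2^m(z_\tau/\pi)^q$ are sums of a unit of $O$ and a nilpotent element of $M_\pi$. So they are units of $M_\pi$, and the $j$-th fraction above lies in $\pi^{\nu-q-j-1}M_\pi$. Normalize the valuation of $K$ so that $\pi$ has valuation $1$. By Lemma \ref{lem:coeff}, each coefficient of $\Theta_0$ differs from an element of $\Z_2$ by an element of valuation at least
$$\nu-q-d-q\lfloor\log_2d\rfloor>-q.$$
These coefficients lie in $\Q_2$, and $2$ has valuation $q$. Hence they lie in $\Z_2$, as required.

For the last assertion of (1), the range contains no positive $d$ unless $n\ge6$. Choose $m$ with $(n+1)/3<2^m\le2(n+1)/3$. Then $2^{m-2}(n-q)\ge(n+1)^2/18$, while $q\lfloor\log_2d\rfloor\le2n\log_2n$ for $d\le n^2$.

(2) By \S\ref{ss:rational}, a torsion class of codimension $d\le N$ is represented by a homogeneous $g\in\Gamma[u]$ with $g(z)=0$. Then
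$$\frac{g}{2u-c_1}=\frac{g(u)-g(z)}{2(u-z)}\in\frac12\sum_{a<d}z^a\,\Gamma[u].$$
By \eqref{eq:za}, the class is killed by $2^{1+\lfloor\log_2N\rfloor}$, which is at most $n(n+1)$.

Conversely, let $d=2^\sigma$ be the largest power of $2$ not exceeding $n^2/18-2n\log_2n$. For large $n$ we have $d\ge n^2/37$, and $\gamma_{d-1}\notin2\Gamma$ by Lemma \ref{lem:matching}. The polynomial $g=2u^d-2z^d$ lies in $\Gamma[u]$ by \eqref{eq:za}, and $g/(2u-c_1)=\sum_{a<d}z^au^{d-1-a}$. By \eqref{eq:za} again, the least power of $2$ that makes this quotient integral is $2^\sigma$. So $g$ has order $d$ in $R_n^d\otimes\Z_2$, which equals $\CH^d(X)\otimes\Z_2$ by (1).
\end{proof}

\begin{remark}
In the range of Theorem \ref{thmB}, part of the kernel can be written down explicitly. Let $t=\lfloor\log_2(n+1)\rfloor$. The class $-\theta_tu^ac_I$ is represented by $(2u-c_1)\cdot\frac12c_1s_3\cdots s_{2^t-1}u^ac_I$. If $I$ avoids $1,3,7,\dots,2^t-1$, the products $c_1s_3\cdots s_{2^t-1}u^ac_I$ are linearly independent in $\Lambda[u]$. Hence those classes $\theta_tu^ac_I$ that have codimension $d$ form a basis of an elementary abelian subgroup of $\kk_n^d$. We do not know the largest range in which $R_n^d\to\CH^d(X_n)$ is bijective, nor whether the exponent of $\kk_n$ itself is unbounded.
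\end{remark}

\appendix

\section{The Lubin--Tate formal group law}
\begin{lemma}\label{lem:LT}
Let $q=2^m-1$. There is a formal group law $F$ over $\Z_2$ with $[2]_F(x)=2x+x^{q+1}$, all of whose terms have degree congruent to $1$ modulo $q$. If $\pi^q=-2$, then $\exp_F(\pi x)/\pi\in\Z_2[[x]]$.
\end{lemma}
\begin{proof}
By \cite{LT}, over the integers of the unramified extension of $\Q_2$ of degree $m$ there is a unique formal group law admitting $2x+x^{q+1}$ as an endomorphism, and this endomorphism is $[2]_F$. By uniqueness, $F$ is Galois invariant and $F(\zeta x,\zeta y)=\zeta F(x,y)$ whenever $\zeta^q=1$. This proves the first claim.

The series $l(x)=\log_F(\pi x)/\pi=\sum_jl_jx^j$ satisfies $l_1=1$ and $2l(x)=l(2x-2x^{q+1})$. So for $j\geq2$, the element $(1-2^{j-1})l_j$ is an integral combination of $l_1,\dots,l_{j-1}$. Thus $l\in x+x^2\Z_2[[x]]$, and the same holds for its compositional inverse $\exp_F(\pi x)/\pi$.
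\end{proof}

\section{A symmetric polynomial identity modulo 2}
\begin{lemma}\label{lem:gauss}
Let $A$ be a commutative $\FF_2$-algebra, let $\psi\in1+xA[[x]]$, and write $x\psi'/\psi=\sum_lb_lx^l$. Then in $\Lambda\otimes A$ we have
$$\prod_{i=1}^n\psi(\xi_i)=\prod_{0\le i<j\le n}(1+b_{i+j}c_ic_j).$$
\end{lemma}
\begin{proof}
Both sides depend on finitely many coefficients of $\psi$. Both are multiplicative in $\psi$, because $(c_ic_j)^2=0$. By the splitting principle we may therefore assume that $\psi=1+\lambda x$, so that $b_l=\lambda^l$. With $\epsilon_i=\lambda^ic_i$, the claim reads
$$1+\sum_{i=1}^n\epsilon_i=\prod_{i=1}^n(1+\epsilon_i)\prod_{1\le i<j\le n}(1+\epsilon_i\epsilon_j).$$
This holds for any square-zero elements $\epsilon_i$, by induction on $n$. Indeed, $\omega=\epsilon_1+\dots+\epsilon_{n-1}$ has square zero, we have $\prod_{i<n}(1+\epsilon_i\epsilon_n)=1+\omega\epsilon_n$, and $(1+\omega)(1+\epsilon_n)(1+\omega\epsilon_n)=1+\omega+\epsilon_n$.
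\end{proof}

\end{document}
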